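\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\TT}{\mathbf T}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BP}{\mathbb P}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sG}{\mathsf G}
\newcommand{\sN}{\mathsf N}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\tf}{\mathfrak t}
\newcommand{\zz}{\mathfrak z}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bn}{\mathbf n}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hilb}{Hilb}
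\DeclareMathOperator{\ch}{ch}

\title{Stable pairs on families of local curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monavari expressed the stable pair invariants of a local curve through three universal series for each Young diagram, and evaluated these on the anti-diagonal. We lift this theorem from numbers to cycles. For any family of smooth curves with two line bundles, we give an explicit, fully equivariant formula for the push-forward of the virtual class to the Chow ring of the base. Its codimension zero part is Monavari's formula. For nodal curves and relative conditions the push-forward is a universal sum over graphs. We deduce rationality and the Gromov--Witten/stable pairs correspondence, with descendents and modulo rational equivalence, for all families of local curves.
\end{abstract}

\maketitle

\section{Introduction}

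\subsection{Stable pairs on a local curve}
Let $C$ be a smooth projective curve of genus $g$, and let $L_1,L_2$ be line bundles on $C$ of degrees $k_1,k_2$. The torus $\TT=(\mathbb C^*)^2$ scales the fibres of $X=\Tot_C(L_1\oplus L_2)$, with characters $\tf_1,\tf_2$ and weights $s_1,s_2$. Monavari identified the $\TT$-fixed stable pairs on $X$ with double nested Hilbert schemes of $C$. He deduced \cite[Thm.~1.3]{Mon1} that the degree $d$ series has the form
\begin{equation}\label{mon}
\PT_d(X;q)=\sum_{\lambda\vdash d}q^{\mathbf f_\lambda}A_\lambda^{g-1}B_\lambda^{k_1}C_\lambda^{k_2},
\qquad \mathbf f_\lambda=\sum_{(i,j)\in\lambda}(1-g-ik_1-jk_2),
\end{equation}
and found hook-length formulas for the universal series $A_\lambda,B_\lambda,C_\lambda$ when $s_1+s_2=0$. This restriction has since been removed. Schimpf \cite{Sch} gave a formula in terms of Bethe roots, with descendents, and Monavari \cite{Mon2} gave one in terms of the one-leg vertex, in $K$-theory. The left side of \eqref{mon} can also be computed by degeneration \cite{BP,OP,MPT}.

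These results treat one curve at a time. If $(C,L_1,L_2)$ varies over a base $B$, the virtual classes push forward to the Chow ring $A^*(B)$, and \eqref{mon} is only the codimension zero part of the result. In this paper we determine the whole class.

\subsection{Families of smooth curves}
For a virtual representation $V$ put
\[
\mathbb T(V)=V+\tf_1\tf_2V^*-(1-\tf_1)(1-\tf_2)V^*V .
\]
For a reversed plane partition $\bn=(n_{ij})$ of shape $\lambda$ let $V_\bn=\sum_{(i,j)\in\lambda}\tf_1^{-i}\tf_2^{-j}\tf_3^{n_{ij}}$, where $\tf_3$ is a third character, of weight $s_3$. Then $T_\lambda=\mathbb T(V_{\mathbf 0})$ is the tangent space of $\Hilb^d(\mathbb C^2)$ at $\lambda$. With $e$ the equivariant Euler class, define
\begin{equation}\label{vertex}
\sW_\lambda=\sum_{\bn}q^{|\bn|}\,e\!\left(-\frac{\mathbb T(V_\bn)-T_\lambda}{1-\tf_3^{-1}}\right),
\qquad \Psi_\lambda(s_1,s_2,s_3)=s_3\log \sW_\lambda .
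\end{equation}
The series $\sW_\lambda$ is the one-leg vertex of \cite{PT}.

Let $\pi\colon\cC\to B$ be a family of curves with line bundles $L_1,L_2$, and call these data $F$. We write $x_i=c_1(L_i)$ and $N_i=L_i\otimes\tf_i$. Substituting $N_i$ for $\tf_i$ turns $T_\lambda$ into a vector bundle on $\cC$. Let $\PT_d(F)$ be the generating series of the push-forwards to $B$ of the virtual classes of degree $d$ stable pairs on the fibres of $\Tot_\cC(L_1\oplus L_2)\to B$.

\begin{theorem}\label{A}
The coefficients of $\Psi_\lambda$ have no pole along $s_3=0$. For every family of smooth connected curves, with $K=c_1(\omega_\pi)$,
\[
\PT_d(F)=\sum_{\lambda\vdash d}q^{\mathbf f_\lambda}\,e(-R\pi_*T_\lambda)\,
\exp\pi_*\Psi_\lambda(s_1+x_1,\,s_2+x_2,\,-K).
\]
If moreover $(x_1+x_2)(x_1+x_2-K)=0$ in $A^2(\cC)$, then under the restriction $s_1+s_2=0$
\[
\PT_d(F)=\sum_{\lambda\vdash d}q^{\mathbf f_\lambda}\,e(-R\pi_*T_\lambda)\prod_{\Box\in\lambda}\bigl(1-(-q)^{h(\Box)}\bigr)^{k_1+k_2},
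\]
where $h(\Box)$ is the hook length.
\end{theorem}

When $B$ is a point, only the first derivatives of $\Psi_\lambda$ at $s_3=0$ survive. We recover \eqref{mon}, with $A_\lambda,B_\lambda,C_\lambda$ equal to their constant terms times $\exp(-2\partial_3\Psi_\lambda)$, $\exp\partial_1\Psi_\lambda$ and $\exp\partial_2\Psi_\lambda$, as in \cite{Mon2}. The hypothesis of the second statement is then automatic, and we obtain the hook-length formulas of \cite{Mon1}. Over a general base the higher derivatives of $\Psi_\lambda$ appear as the coefficients of the classes $\pi_*(x_1^ax_2^bK^c)$.

\subsection{Nodal curves and relative conditions}
Now allow nodal fibres, with no stability condition, and $n$ markings. Partitions $\bmu=(\mu_1,\dots,\mu_n)$ of $d$ give relative conditions over the markings, and hence a series $\PT_d(F)_\bmu$.

\begin{theorem}[Theorems \ref{Pgraph} and \ref{corr}]\label{B}
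For every family, $q^{d(g-1)}\PT_d(F)_\bmu$ is a sum over dual graphs whose vertices are labelled by Young diagrams of size $d$. The vertex, leg and edge terms are universal series in tautological classes. Moreover $\PT_d(F)_\bmu\in A^*(B)\otimes\BQ(s_1,s_2,q)$.
\end{theorem}

\subsection{The correspondence with Gromov--Witten theory}
Pandharipande \cite{Pan} conjectured that rationality and the descendent Gromov--Witten/stable pairs correspondence hold for families of threefolds. We prove both for local curves. Let $\GW_d(F)_\bmu$ be the series of disconnected Gromov--Witten classes, with domain genus $h$ weighted by $u^{2h-2}$. A bar denotes the transformation of descendents of Pandharipande--Pixton, recalled in Section \ref{desc}.

\begin{theorem}\label{C}
Let $F$ be any family, let $\gamma_1,\dots,\gamma_m\in A^*(\cC)$, and put $\tau=\prod_j\tau_{\alpha_j-1}(\gamma_j)$ and $\Delta=d(2-2g+k_1+k_2)$. Then $\PT_d(F\,|\,\tau)_\bmu$ is rational in $q$, and after the substitution $-q=e^{iu}$
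\[
(-q)^{-\Delta/2}\,\PT_d(F\,|\,\tau)_\bmu=(-iu)^{\Delta+\sum_j(\ell(\mu_j)-d)}\,\GW_d(F\,|\,\overline\tau)_\bmu
\]
in the Chow ring of $B$.
\end{theorem}

The closest earlier result is due to Pandharipande--Tseng \cite{PTs}; see \cite{IPT} for applications. They prove rationality and the relative correspondence for $L_1=L_2=\mathcal O$ over $\overline{\mathcal M}_{g,n}$. Their proof uses the Givental--Teleman classification \cite{Giv,Tel}, which is a statement in cohomology. We allow arbitrary line bundles and work modulo rational equivalence, and we do not use the classification. Push-forwards to a base in $K$-theory are studied for balanced local curves in \cite{CE}. We do not treat $K$-theory here.

\subsection{Method of proof}
A point of a double nested Hilbert scheme determines a divisor on the curve, and so does a stable map, through its branch divisor. Marking a point of this divisor gives a differential equation, which relates the classes of a family to those of the family with one more marking (Lemma \ref{ode}). We show that this equation preserves graph sums (Proposition \ref{flow}). The initial values are graph sums by Grothendieck--Riemann--Roch, and it follows that both theories are graph sums. A homogeneous graph sum is determined by a few families of rational curves (Proposition \ref{unique}). On these the correspondence is known \cite{BP,OP,MOOP,MPT}.

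Graph sums and their derivation by localization go back to Givental \cite{Giv}. The differential equation plays the part of the wall-crossing between stable maps and admissible covers in \cite{Nes}. The treatment of descendents uses the rigidification idea of \cite{MP}.

\subsection*{Conventions}
We work over $\mathbb C$, and $A^*$ is the operational Chow ring with rational coefficients. Let $\Bbbk$ be an algebraic closure of $\BQ(s_1,s_2)$. A partition $\mu$ has length $\ell(\mu)$ and centralizer order $\zz(\mu)$. We also use $x=(x_1,x_2)$, $\psi$ and $\psi'$ as formal variables, and put $\nabla f=(f-f|_{\psi=0})/\psi$. The operator $\nabla'$ is defined likewise with $\psi'$. A power series is \emph{homogeneous of degree $m$} if
\[
\bigl((s_1+x_1)\partial_{x_1}+(s_2+x_2)\partial_{x_2}+\psi\partial_\psi+\psi'\partial_{\psi'}\bigr)f=mf .
\]

\section{Moduli spaces over a family of curves}

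\subsection{Families}
A \emph{family} $F$ consists of a flat projective family of nodal curves $\pi\colon\cC\to B$ over a quasi-projective scheme, disjoint sections $p_1,\dots,p_n$ in the smooth locus, and line bundles $L_1,L_2$ on $\cC$. We allow disjoint unions of families with connected fibres, and set $1-g=\chi(\mathcal O_C)$ for a fibre $C$. Let $\psi_i$ be the cotangent class at $p_i$, and let $K=c_1(\omega_\pi(\sum p_i))$.

Call $F$ \emph{versal} if $B$ is smooth over the stack of marked nodal curves. Every family is pulled back from a versal one. Indeed, for $L_0$ sufficiently ample, the bundles $L_0$, $L_0L_1$, $L_0L_2$ embed the fibres in a product of three projective spaces. The Hilbert scheme of marked nodal curves in this product is versal where the three bundles have no $H^1$. All our constructions commute with base change, so universal identities can be checked on versal families. We use three constructions.

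\emph{Cutting nodes.} Let $B_r$ parametrize a fibre together with $r$ distinct ordered nodes, each with ordered branches. Normalizing these nodes gives a family $F_r$ over $B_r$ with $n+2r$ markings. The finite map $\iota_r\colon B_r\to B$ has a Gysin push-forward of degree $r$. Its normal bundle has one Chern root $-\psi-\psi'$ for each node.

\emph{Adding a point.} Knudsen's construction \cite{Knu} gives a family $F^+$ over $\cC$ with a new marking $p=p_{n+1}$. A $\BP^1$, the \emph{bubble}, is inserted when $p$ meets a node or a marking. The line bundles are pulled back along the contraction $c\colon\cC^+\to\cC$. Let $D_i\subset\cC$ be the image of $p_i$. Then $\psi_{n+1}=K$, $KD_i=0$, and $D_iD_j=0$ for $i\ne j$. Also $\psi_i^+=\psi_i+D_i$ and $K^+=c^*K+[p]$, with $\psi_i^+D_i=0$ and $K^+[p]=0$. Hence, for any series $f$,
\begin{equation}\label{plus}
f(\psi_i^+)=f(\psi_i)+D_i\nabla f(\psi_i),\qquad
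\pi^+_*f(x,K^+)=\pi^*\pi_*f(x,K)+\nabla f(x,K).
\end{equation}
We write $F^\circ$ for the family $F^+$ in which the section $p$ is not counted as a marking.

\emph{Ruled families.} Take a product of three large projective spaces with hyperplane classes $x_1,x_2,\psi$. For $k\in\mathbb Z^2$ let $Y_k$ be the $\BP^1$-bundle over it with disjoint sections $0,\infty$ of cotangent classes $\psi,-\psi$. The bundle $L_i$ has degree $k_i$, and its class is $x_i$ on $0$ and $x_i+k_i\psi$ on $\infty$. On $Y_k$,
\begin{equation}\label{ab}
\pi_*\gamma=(\gamma|_\infty-\gamma|_0)/\psi .
\end{equation}
The \emph{tubes} are the $Y_k$ with both sections marked. The \emph{cap} is $Y_0$ with $\infty$ marked. The \emph{pants} is the constant three-pointed $\BP^1$, with $L_i$ pulled back from the base and of class $x_i$. Letting the base grow, we regard classes of these families as power series in $x,\psi$. Their virtual push-forwards are Taylor expansions of equivariant integrals at $(s_1+x_1,s_2+x_2,\psi)$. So they are homogeneous, of degree the codimension of the insertion minus the virtual dimension.

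\subsection{Stable pairs and stable maps}
We use the standard relative theories \cite{Li,LW,AF}, applied fibrewise as in \cite{PTs}. An \emph{expansion} $\tilde C\to C$ inserts chains of rational curves at nodes and markings. Expansions form an algebraic stack $\mathfrak E_F$, which is flat over $B$ and smooth if $F$ is versal (see \cite{ACFW}). We write $\tilde\pi$ for the universal expansion and $\tilde\psi_i$ for its cotangent classes.

A relative stable pair on $\Tot_{\tilde C}(L_1\oplus L_2)$ pushes down to a rank $d$ vector bundle $\cV$ on $\tilde C$, with commuting maps $\cV\to\cV\otimes L_i$ and a section. These generate $\cV$ away from finitely many smooth unmarked points, and the automorphism group over $C$ is finite. The virtual tangent complex relative to $\mathfrak E_F$ is $R\tilde\pi_*\mathbb T$. Here $\mathbb T$ is a complex on $\tilde C$ of class $\mathbb T(\cV)$, which is the pull-back of the tangent bundle of $\Hilb^d(\mathbb C^2)$ near the nodes and markings. We insert the Nakajima classes $\mathsf C_{\mu_i}$ at the markings, weight by $q^{\deg\cV}$, and push forward to $B$ by $\TT$-localization. This defines
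\[
\sP(F)_\bmu=q^{d(g-1)}\PT_d(F)_\bmu .
\]

Suppose that a pair is $\TT$-fixed, that $\TT$ acts trivially on $\tilde C$, and that $C$ is connected. As in \cite[Prop.~3.1]{Mon1}, the weight decomposition is
\[
\cV=\bigoplus_{(i,j)\in\lambda}N_1^{-i}N_2^{-j}(Z_{ij}),
\]
where the $Z_{ij}$ are nested effective divisors avoiding nodes and markings. The diagram $\lambda$ is the same on all components, because it can be read off at the nodes. These pairs form the \emph{relative double nested Hilbert schemes} of shape $\lambda$. The fixed part of $R\tilde\pi_*\mathbb T$ gives their obstruction theory over $\mathfrak E_F$, and the moving part is their virtual normal bundle. Let $\sN_\lambda(F)$ be their localization contribution, without insertions and weighted by $q^{\sum\deg Z_{ij}}$. We extend $\sN_\lambda$ multiplicatively to disjoint unions. Note that $\sN_\lambda(F)|_{q=0}=e(-R\pi_*T_\lambda)$.

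On the Gromov--Witten side we take degree $d$ relative stable maps $f\colon\Sigma\to\tilde C$ with profiles $\mu_i$. The domain may be disconnected, but no connected component is contracted. Following \cite{AF}, we give the nodes and markings the least orbifold structure for which $f$ is \'etale over them. The branch divisor \cite{FP} avoids these points and has degree $b=2h-2-d(2g-2)-\sum(d-\ell(\mu_i))$. We integrate $e(-R\Gamma(\Sigma,f^*(N_1\oplus N_2)))$ with weight $u^b$ to obtain
\[
\sG(F)_\bmu=u^{d(2-2g)+\sum(\ell(\mu_i)-d)}\,\GW_d(F)_\bmu .
\]

\subsection{Gluing and adding a point}
Put $e_N=e(N_1\oplus N_2)$. For $\Omega=\sP$, $\sG$ and $\sN_\lambda$ respectively, define
\[
\eta_\nu=(-1)^{d-\ell(\nu)}\zz(\nu)e_N^{\ell(\nu)},\qquad
\eta_\nu=\zz(\nu)e_N^{\ell(\nu)},\qquad \eta=e(T_\lambda).
\]
In the last case the index $\nu$ takes a single value.

\begin{prop}\label{basic}
The following hold in all three cases.
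\begin{itemize}
\item[(G)] $\iota_1^*\Omega(F)_\bmu=\sum_\nu\eta_\nu\,\Omega(F_1)_{\bmu\nu\nu}$, with $\eta_\nu$ evaluated at the node.
\item[(U)] The moduli space of $F^\circ$ is the universal expansion over the moduli space of $F$, and its virtual class is the flat pull-back.
\end{itemize}
Both come from identities of virtual cycles, and so may be used with insertions.
\end{prop}

\begin{proof}
For $\sP$ and $\sG$, (G) is the degeneration formula \cite{Li,LW,AF}. For $\sN_\lambda$, gluing gives a finite map $\mathfrak E_{F_1}\to\mathfrak E_F\times_BB_1$ of degree one. The divisors $Z_{ij}$ avoid the nodes, so the moduli space of $F_1$ is the base change of that of $F$ along this map. By the normalization sequence, the two complexes $R\tilde\pi_*\mathbb T$ differ by the fibre of $T_\lambda$ at the node, which has no fixed part. Hence the virtual classes correspond under push-forward \cite{Man}, and the normal bundles differ by $T_\lambda$.

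For (U), take an object on $\tilde C$ and a point $p\in\tilde C$. If $p$ is a node or a marking, insert a bubble carrying $p$ and pull the object back. The result lives on an expansion of a fibre of $F^\circ$, and it is stable because the component through $p$ is now rigid. The inverse map forgets $p$ and contracts its component if this has become unstable. The contraction does not change the obstruction theory relative to the stack of curves, nor the virtual normal bundle. So the usual argument for the forgetful map applies \cite[Axiom IV]{Beh}; for orbifold curves see \cite[Cor.~9.1.3]{AV}.
\end{proof}

\begin{lemma}\label{ode}
\emph{(1)} Let $(\Omega,t)$ be $(\sN_\lambda,q)$ or $(\sG,u)$. There are series $\zeta^\nu\in t\,\Bbbk[[x,\psi,t]]$ such that, for every family,
\begin{equation}\label{eqode}
t\frac{d}{dt}\Omega(F)_\bmu=\pi_*\sum_\nu\zeta^\nu(x,K)\,\Omega(F^+)_{\bmu\nu}.
\end{equation}
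They are homogeneous, of degree $1$ for $\sN_\lambda$ and of degree $1-d+\ell(\nu)$ for $\sG$.

\emph{(2)} Inserting $\prod_i\tilde\psi_i^{m_i}$ multiplies $\sN_\lambda(F)$ by $\prod_iJ_{m_i}(p_i^*x,\psi_i)$. Here $J_m\in\Bbbk[[x,\psi,q]]$ depends only on $\lambda$ and $m$, is homogeneous of degree $m$, and tends to $0$ in the $(x,\psi,q)$-adic topology as $m\to\infty$.
\end{lemma}

\begin{proof}
(1) Let $\mathcal D$ be the divisor $\sum Z_{ij}$, or the branch divisor, on the universal expansion. Its fibre degree is the exponent of $t$. By (U), the left side of \eqref{eqode} is the push-forward along $\pi$ of the class of $F^\circ$ with the insertion $p^*c_1(\mathcal O(\mathcal D))$.

Deform $\cC^+$ to the normal cone of $p$. This gives a family over $\cC\times\mathbb A^1$, whose classes over $\cC\times\{0\}$ and $\cC\times\{1\}$ agree. Over $0$ it is $F^+$ glued to a cap, and $p$ specializes to the section $0$ of the cap. By (G) we obtain \eqref{eqode}, where $\zeta^\nu$ is $\eta_\nu$ times the class of the cap with the insertion. This has no constant term in $t$, since $\mathcal D$ is then empty. The degrees follow because the cap has virtual dimension $2d$ for pairs and $d+\ell(\nu)$ for maps.

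(2) Deform in the same way at each $p_i$. The marking moves to a tube with $k=0$, and $J_m$ is $e(T_\lambda)$ times the class of this tube with the insertion $\tilde\psi^m$. The class $\tilde\psi$ has $\TT$-weight zero, and for each power of $q$ the fibres of the moduli space have bounded dimension. This gives the convergence.
\end{proof}

\section{Universality}

\subsection{Graph sums}
Let $R$ be a $\Bbbk$-algebra and $I$ a finite set. A \emph{theory} assigns to each family and each $\bmu\in I^n$ a class $\Omega(F)_\bmu\in A^*(B)\otimes R$, compatibly with base change and with permutations of the markings.

Let $\rho=(\rho^\lambda_\mu(x,\psi))$ and $E=(E^{\lambda\sigma}(x,\psi,\psi'))$ be $I\times I$ matrices of power series, with rows indexed by $\lambda$ and with $E^{\lambda\sigma}(x,\psi,\psi')=E^{\sigma\lambda}(x,\psi',\psi)$. They act on theories by
\[
\bigl([\rho,E]\,\Omega\bigr)(F)_\bmu=\sum_{r\ge0}\frac1{2^rr!}\,\iota_{r*}\sum_{\bla\in I^{n+2r}}\Omega(F_r)_\bla\prod_{i=1}^n\rho^{\lambda_i}_{\mu_i}\prod_{j=1}^rE^{\lambda_{n+2j-1}\lambda_{n+2j}} .
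\]
Each series is evaluated at its marking or node. Cutting nodes in two stages shows that
\begin{equation}\label{comp}
[\rho,E]\,[\rho_0,E_0]=\bigl[\rho_0\rho,\;E_0+\rho_0(x,\psi)\,E\,\rho_0(x,\psi')^{t}\bigr].
\end{equation}

A \emph{vertex class} is a class of the form
\[
\sV(F)=a^{2g-2+n}\,b_1^{k_1}b_2^{k_2}\exp\pi_*\Phi(x,K),
\]
where $a,b_1,b_2\in R^\times$ and $\Phi\in R[[x,\psi]]$ has order at least two. Put $\Theta=a\exp\nabla\Phi$. Using \eqref{plus} for the second identity, we have
\begin{equation}\label{theta}
\iota_r^*\sV(F)=\sV(F_r),\qquad \sV(F^+)=\pi^*\sV(F)\cdot\Theta(x,K).
\end{equation}

\begin{definition}
Given vertex classes $(\sV_\lambda)_{\lambda\in I}$, set $\sV_\bullet(F)_\bla=\sum_\lambda\sV_\lambda(F)\prod_i\delta_{\lambda\lambda_i}$ when the fibres are connected, and extend multiplicatively. A \emph{graph sum} is a theory $[\rho,E]\,\sV_\bullet$ with $\rho(0,0)$ invertible. It is \emph{homogeneous with weights} $(w_\mu)$ if $\Theta_\lambda$, $\rho^\lambda_\mu$ and $E^{\lambda\sigma}$ are homogeneous of degrees $d$, $w_\mu$ and $-1$.
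\end{definition}

In other words, one cuts a set of nodes, labels each connected piece by an element of $I$, and multiplies vertex, leg and edge terms. The basic examples come from the next lemma.

\begin{lemma}\label{grr}
Let $N=N_1^{m_1}N_2^{m_2}$ with $(m_1,m_2)\neq(0,0)$. Then
\[
e(-R\pi_*N)=\sV_N(F)\,\prod_i\rho_N(p_i^*x,\psi_i)\,\exp\bigl(\tfrac12\iota_{1*}\beta_N\bigr),
\]
where $\sV_N$ is a vertex class, $\rho_N$ is a unit, and $\Theta_N,\rho_N,\beta_N$ are homogeneous of degrees $\frac12,-\frac12,-1$. Moreover, for any class $\beta$ on $B_1$ which is symmetric in the two branches,
\begin{equation}\label{exp}
\exp\bigl(\tfrac12\iota_{1*}\beta\bigr)=\sum_{r\geq 0}\frac1{2^rr!}\,\iota_{r*}\prod_{\text{nodes}}\frac{1-e^{-(\psi+\psi')\beta}}{\psi+\psi'} .
\end{equation}
\end{lemma}

\begin{proof}
Let $L=L_1^{m_1}L_2^{m_2}$ and $l=c_1(L)$. Put $\phi(\psi)=\sum_{j\ge1}\frac{B_{2j}}{(2j)!}\psi^{2j-1}$, with $B_{2j}$ the Bernoulli numbers. Grothendieck--Riemann--Roch \cite{Mum,CG} gives
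\[
\ch R\pi_*L=\pi_*\frac{e^lK}{e^K-1}+\sum_ip_i^*e^l\,\bigl(\tfrac12-\phi(\psi_i)\bigr)+\frac12\iota_{1*}\Bigl(e^l\,\frac{\phi(\psi)+\phi(\psi')}{\psi+\psi'}\Bigr).
\]
With $w=m_1s_1+m_2s_2$ we have $\log e(R\pi_*N)=\sum_m(\partial_w^m\log w)\ch_mR\pi_*L$. Set $y=w+l$ and $S(v)=\sum_{j\ge1}\frac{B_{2j}}{2j(2j-1)}v^{2j-1}$. Substitution gives the first formula, with
\[
\Theta_N^{-1}=\rho_N=y^{-1/2}e^{S(\psi/y)},\qquad \beta_N=-\frac{S(\psi/y)+S(\psi'/y)}{\psi+\psi'} .
\]
Here $a=w^{1/2}$ and $b_i=w^{-m_i}$, and $\Phi$ is the part of order at least two of $y-y\log y+\psi\log\Theta_N$. Formula \eqref{exp} follows from the self-intersection formula, since each branch of the boundary has normal class $-\psi-\psi'$.
\end{proof}

\subsection{Solving the differential equation}
\begin{prop}\label{flow}
Let $\Omega=\sum_{m\geq0}t^m\Omega_m$ be a series of theories over $\Bbbk$ satisfying \eqref{eqode}, with $\zeta^\nu$ divisible by $t$. Suppose that $\Omega_0$ is a homogeneous graph sum with weights $w_\nu$ and vertex classes $\sV^0_\lambda$, and that $\zeta^\nu$ is homogeneous of degree $1-d-w_\nu$. Then $\Omega$ is a homogeneous graph sum over $\Bbbk[[t]]$ with the same weights. Its vertex classes are $\sV_\lambda^0\exp\pi_*\Xi_\lambda(x,K)$, where $\Xi_\lambda\in t\,\Bbbk[[x,\psi,t]]$ is homogeneous of degree one.
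\end{prop}

\begin{proof}
We first compute the right side of \eqref{eqode} for an arbitrary graph sum. Suppress the variable $x$, and put
\[
G_\lambda=\Theta_\lambda\sum_\nu\rho^\lambda_\nu\zeta^\nu,\qquad \Gamma=\mathrm{diag}(G_\lambda|_{\psi=0}).
\]
The space of sets of nodes in fibres of $F^+$ has three open and closed parts, according to the connected piece which contains $p$ after cutting.

(a) The piece is not the bubble alone. Such a set is the same as a set of nodes in a fibre of $F$ together with a point of the cut curve. The corresponding family is $(F_r)^+$. By \eqref{theta}, if $p$ lies on a piece labelled $\lambda$, the new leg and the change of the vertex class give the factor $G_\lambda(x,K)$. By \eqref{plus}, each leg or edge term $f$ attached to that piece at a marking $j$ acquires the summand $D_j\nabla f$, where $\nabla$ acts on $\psi_j$. Push forward along the piece, using $KD_j=0$ and $D_jD_{j'}=0$. We get the factor $\pi_*G_\lambda(x,K)$, plus one term for each such $j$, in which $f$ is replaced by $G_\lambda|_{\psi=0}\nabla f$.

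(b) The piece is the bubble at a marking. It is a copy of the pants, with vertex class $\Theta_\sigma|_{\psi=0}$ for its label $\sigma$ and with vanishing cotangent classes. So the leg term at that marking is replaced by $E(\psi,0)\Gamma\rho(0)$.

(c) The piece is the bubble at a node, and both of its nodes are cut. In the same way, this is a cut node of $F$ whose edge term is replaced by $E(\psi,0)\Gamma E(0,\psi')$.

By the Leibniz rule, a graph sum depending on $t$, with vertex classes $\sV_\lambda^0\exp\pi_*\Xi_\lambda$, therefore satisfies \eqref{eqode} provided that
\begin{align*}
t\partial_t\Xi_\lambda&=G_\lambda,\\
t\partial_t\rho&=\Gamma\nabla\rho+E(\psi,0)\Gamma\rho(0),\\
t\partial_tE&=\Gamma\nabla E+(\nabla'E)\Gamma+E(\psi,0)\Gamma E(0,\psi').
\end{align*}
Here $\Theta_\lambda=\Theta_\lambda^0\exp\nabla\Xi_\lambda$. The right sides are divisible by $t$, so the system can be solved order by order, starting from the data of $\Omega_0$. By induction on the order, $G_\lambda$ and $\Xi_\lambda$ have degree one, and $\Theta_\lambda,\rho,E$ keep their degrees.

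Finally, \eqref{eqode} expresses $m\,\Omega_m(F)$ in terms of the classes $\Omega_{m'}(F^+)$ with $m'<m$. So it has only one solution with given $\Omega_0$, and $\Omega$ is the graph sum just constructed.
\end{proof}

\subsection{Reduction to rational curves}
The \emph{chain} is the family obtained by gluing two tubes with $k=0$ along their sections $0$, with independent cotangent classes $\psi,\psi'$ at the node.

\begin{prop}\label{unique}
Two homogeneous graph sums over a field $R$, with the same index set and weights, are equal if they agree on the pants, the tubes, the cap and the chain.
\end{prop}

\begin{proof}
Mark the data of the second sum with a tilde. Let $U_\lambda(x)=\Phi_\lambda(x,0)$, and let $M_k$ be the diagonal matrix with entries
\[
b_{1\lambda}^{k_1}b_{2\lambda}^{k_2}\exp\frac{U_\lambda(x+k\psi)-U_\lambda(x)}{\psi}.
\]
On a tube $K=0$. By \eqref{ab}, the value on it is the matrix
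\begin{equation}\label{tube}
\rho(x,\psi)^t\,M_k\,\rho(x+k\psi,-\psi).
\end{equation}

\emph{Step I: $\psi=0$.} The tube with $k=0$ and the pants give the tensors $\sum_\lambda(\rho^\lambda)^{\otimes2}$ and $\sum_\lambda\Theta_\lambda(\rho^\lambda)^{\otimes3}$, where $\rho^\lambda$ is a row of $\rho$. They define a split Frobenius algebra over $R[[x]]$, whose characters are the $\Theta_\lambda\rho^\lambda$. Hence they determine the pairs $(\Theta_\lambda,\rho^\lambda)$ at $\psi=0$, up to order and a sign for each pair. A graph sum is unchanged if we permute the labels. It is also unchanged if, for signs $\epsilon_\lambda$, we multiply $a_\lambda$ and $\rho^\lambda$ by $\epsilon_\lambda$ and $E^{\lambda\sigma}$ by $\epsilon_\lambda\epsilon_\sigma$. So we may assume that $\tilde\rho=\rho$ at $\psi=0$. Then \eqref{tube} at $\psi=0$ determines $b_{i\lambda}$ and the gradient of $U_\lambda$. Thus $\tilde M_k=M_k$.

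\emph{Step II: legs.} The matrix $r=\tilde\rho\rho^{-1}$ is homogeneous of degree zero, and $r(x,0)=1$. By \eqref{tube},
\[
r(x,\psi)^tM_k\,r(x+k\psi,-\psi)=M_k.
\]
The case $k=0$ gives $r(x,\psi)^t=r(x,-\psi)^{-1}$. Therefore
\[
M_k\,r(x+k\psi,-\psi)=r(x,-\psi)M_k .
\]
Suppose that an entry $r_{\lambda\sigma}$ is nonzero. Its lowest order term in $\psi$ shows that the entries $\lambda$ and $\sigma$ of $M_k$ agree at $\psi=0$ for all $k$. Then $b_{i\lambda}=b_{i\sigma}$ and $U_\lambda=U_\sigma$, so these entries agree identically. It follows that $r_{\lambda\sigma}$ is invariant under all shifts $x\mapsto x+k\psi$, and so is independent of $x$. A series in $\psi$ alone which is homogeneous of degree zero is constant. Hence $r=1$.

\emph{Step III: vertices and edges.} By \eqref{ab}, the value on the cap is $\sum_\lambda\Theta_\lambda(x,\psi)^{-1}\rho^\lambda_\mu(x,-\psi)$. This determines $\Theta_\lambda$, and with Step I it determines the vertex classes. On the chain, the term with no cut is now known. The remaining term is $-(\psi+\psi')\,\rho(x,-\psi)^tE\,\rho(x,-\psi')$, which determines $E$.
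\end{proof}

\section{The two theories are graph sums}

\subsection{Stable pairs}
The bundle $T_\lambda$ is a sum of $2d$ line bundles $N_1^{m_1}N_2^{m_2}$ with $m_1\neq m_2$. By Lemma \ref{grr}, $\sN_\lambda|_{q=0}$ is a homogeneous graph sum with one label and weight $-d$. Lemma \ref{ode}(1) and Proposition \ref{flow} give the following.

\begin{prop}\label{Ngraph}
The theory $\sN_\lambda$ is a homogeneous graph sum with one label and weight $-d$. There is a series $\Xi_\lambda\in q\,\Bbbk[[x,\psi,q]]$, homogeneous of degree one, such that on smooth unmarked families
\[
\sN_\lambda(F)=e(-R\pi_*T_\lambda)\exp\pi_*\Xi_\lambda(x,K).
\]
\end{prop}

\begin{theorem}\label{Pgraph}
The theory $\sP$ is a homogeneous graph sum over $\Bbbk(\!(q)\!)$, with weights $-\ell(\mu)$.
\end{theorem}

\begin{proof}
For connected fibres put
\[
\sN(F)_\bla=\sum_{\lambda\vdash d}q^{\mathbf f_\lambda+d(g-1)}\sN_\lambda(F)\prod_i\delta_{\lambda\lambda_i},
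\]
and extend multiplicatively. The exponent of $q$ is linear in $k_1,k_2$, so it can be absorbed in $b_{1\lambda},b_{2\lambda}$. By Proposition \ref{Ngraph}, $\sN$ is a homogeneous graph sum with diagonal leg and edge terms and weights $-d$.

We apply virtual localization \cite{GP} over a versal family; compare the analysis of rubber fixed loci in \cite{OP}. At a fixed pair, a finite cover of $\TT$ acts on $\tilde C$ over $C$. Call a component \emph{moving} if the action on it is nontrivial. If the chain over a node contains a moving component, call the subchain from the first moving component to the last a \emph{bridge}. If the chain over a marking contains one, call the subchain from the first moving component to the marking a \emph{tail}. Removing bridges and tails leaves an expansion of a fibre of some $F_r$ on which the action is trivial. The pair on it is a point of a relative double nested Hilbert scheme.

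Bridges and tails are $\TT$-fixed points of the rubber space, which parametrizes stable pairs over unparametrized chains with trivial $L_i$. This space has virtual dimension $2d-1$, and $\deg\cV>0$ on it. Let $\psi_0,\psi_\infty$ be the equivariant cotangent classes at the two ends. Tails form the open and closed part of the fixed locus where $\psi_0$ has nonzero weight. Bridges form the part where both classes have nonzero weight. Write $R_\lambda$ and $R_{\lambda\sigma}$ for the loci of tails and bridges whose attaching ends evaluate to the indicated fixed points of $\Hilb^d(\mathbb C^2)$.

The smoothing parameter of an attaching node has nonzero weight, so the node persists on the fixed locus. The fixed locus is therefore obtained by gluing these pieces over $B_r$, and dividing by the $2^rr!$ orderings. By the normalization sequence, its virtual class is the product of those of the pieces. The inverse Euler class of its normal bundle is also the product of those of the pieces, times a factor $e(T_\lambda)/(-\tilde\psi-\psi_0)$ for each attaching node. So $\sP$ is obtained from $\sN$ by the formula for $[\rho,E]$, with $\tilde\psi$ in place of $\psi$ and with
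\begin{align*}
\rho^\lambda_\mu&=\mathsf C_\mu|_\lambda+\int_{[R_\lambda]^\vir}\frac{q^{\deg\cV}\,e(T_\lambda)\,\mathrm{ev}_\infty^*\mathsf C_\mu}{e(N^\vir)(-\tilde\psi-\psi_0)},\\
E^{\lambda\sigma}&=\int_{[R_{\lambda\sigma}]^\vir}\frac{q^{\deg\cV}\,e(T_\lambda)\,e(T_\sigma)}{e(N^\vir)(-\tilde\psi-\psi_0)(-\tilde\psi'-\psi_\infty)} .
\end{align*}
Both are evaluated at $s_i+x_i$. They are homogeneous of degrees $d-\ell(\mu)$ and $2d-1$.

By Lemma \ref{ode}(2) we may replace each $\tilde\psi^m$ by $J_m(x,\psi)$, which preserves degrees. Now \eqref{comp} shows that $\sP$ is a graph sum whose legs and edges have degrees $-\ell(\mu)$ and $-1$. The leg matrix is invertible, because $(\mathsf C_\mu|_\lambda)$ is invertible and the correction is divisible by $q$.
\end{proof}

\subsection{Stable maps}
\begin{theorem}\label{Ggraph}
The theory $\sG$ is a homogeneous graph sum over $\Bbbk[[u]]$, with weights $-\ell(\mu)$.
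\end{theorem}

\begin{proof}
By Lemma \ref{ode}(1) and Proposition \ref{flow}, it suffices to treat $u=0$. Let $F$ be versal. With empty branch divisor, the moduli space is the smooth stack $M$ of twisted \'etale covers \cite{ACV}, with its fundamental class. It is flat over $B$, and its degree is the Hurwitz number
\[
\mathsf H(F)_\bmu=\sum_{\lambda\vdash d}\Bigl(\frac{d!}{\dim\lambda}\Bigr)^{2g-2+n}\prod_i\frac{\chi^\lambda(\mu_i)}{\zz(\mu_i)}
\]
when the fibres are connected. This is Frobenius' formula, with $\chi^\lambda$ the irreducible characters of $S_d$. Thus $\mathsf H$ is a graph sum with $E=0$.

Apply Lemma \ref{grr} to $N_1$ and $N_2$ on the coarse domain curves, marked at the preimages of the $p_i$. Their logarithmic dualizing sheaf is pulled back from $\cC$, so the vertex factor is $\sV=(\sV_{N_1}\sV_{N_2})^d$. A point of ramification index $m$ has cotangent class $\psi/m$. At a node of index $m$, the $m$-th power of the smoothing parameter is the smoothing parameter of the node below. So a marking of profile $\mu$ and a node of profile $\nu$ in the target contribute
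\[
\rho_\mu=\prod_{m\in\mu}(\rho_{N_1}\rho_{N_2})\Bigl(x,\frac\psi m\Bigr),\qquad
\beta_\nu=\sum_{m\in\nu}\frac1m(\beta_{N_1}+\beta_{N_2})\Bigl(x,\frac\psi m,\frac{\psi'}m\Bigr).
\]
Expand the node term by \eqref{exp} and push forward to $B$. By the degeneration formula for covers, the part of $M\times_BB_r$ with profiles $\nu_1,\dots,\nu_r$ has degree $\prod_j\zz(\nu_j)\cdot\mathsf H(F_r)_{\bmu\nu_1\nu_1\cdots\nu_r\nu_r}$ over $B_r$. Using \eqref{theta}, we find
\[
\sG|_{u=0}=\Bigl[\mathrm{diag}(\rho_\mu),\ \mathrm{diag}\Bigl(\zz(\nu)\frac{1-e^{-(\psi+\psi')\beta_\nu}}{\psi+\psi'}\Bigr)\Bigr](\sV\cdot\mathsf H).
\]
By \eqref{comp} this is a graph sum. Lemma \ref{grr} gives the degrees $d$, $-\ell(\mu)$ and $-1$.
\end{proof}

\section{Toric computations}

\subsection{The vertex term}
We prove the first part of Theorem \ref{A}. A smooth unmarked family has no nontrivial expansions, so $\PT_d(F)=\sum_\lambda q^{\mathbf f_\lambda}\sN_\lambda(F)$. By Proposition \ref{Ngraph}, it suffices to show that
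\[
\delta(x,\psi)=\Xi_\lambda(x,\psi)-\Psi_\lambda(s+x,-\psi)
\]
vanishes, where $s=(s_1,s_2)$. A priori each $q$-coefficient of $\delta$ lies in $\Bbbk[[x,\psi]][\psi^{-1}]$ and is homogeneous of degree one.

Take for $F$ the unmarked family $Y_k$, and localize with respect to the rotation of $\BP^1$. The fixed points are pairs of reversed plane partitions, placed at $0$ and $\infty$. They are reduced and have no fixed obstructions \cite[Prop.~7.2]{Mon1}. Localization of $R\pi_*\mathbb T(\cV)$ in $K$-theory gives the characters in \eqref{vertex}, so
\begin{equation}\label{two}
\sN_\lambda(Y_k)=e(-R\pi_*T_\lambda)\,\sW_\lambda(s+x,-\psi)\,\sW_\lambda(s+x+k\psi,\psi).
\end{equation}
Take logarithms and compare with Proposition \ref{Ngraph}, using \eqref{ab}. We obtain $\delta(x+k\psi,-\psi)=\delta(x,\psi)$ for all $k\in\mathbb Z^2$. Hence $\delta$ is independent of $x$ and even in $\psi$. As it has degree one, it is zero. In particular $\Psi_\lambda$ has no pole along $s_3=0$. \qed

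\subsection{The anti-diagonal}
We prove the second part of Theorem \ref{A}. Put $\hbar=s_1+s_2$. We first show that the coefficients of $\Psi_\lambda$ lie in the local ring $\mathcal R$ of $\BQ[s_1,s_2,s_3]$ at the ideal $(\hbar,s_3)$.

The subtorus $\TT_0=\{\tf_1\tf_2=1\}$ has the same fixed points as $\TT$ on $\mathbb C^2$ and on $\Hilb^d(\mathbb C^2)$. So the $\TT_0$-fixed pairs on $Y_k$ form a space which is proper over the base for each power of $q$, and which splits according to the generic diagram $\lambda$. Localizing first with respect to $\TT_0$ shows that $\sN_\lambda(Y_k)$ has no pole along $\hbar=0$. The same is true of $e(R\pi_*T_\lambda)$. By \eqref{two}, the $\psi$-expansion of $\Psi_\lambda(s+k\psi,\psi)-\Psi_\lambda(s,-\psi)$ has no such pole. Its coefficients are polynomials in $k$. Their linear parts show that the $s_3$-expansions of $\partial_1\Psi_\lambda$ and $\partial_2\Psi_\lambda$ have no pole along $\hbar=0$, and hence neither has that of $\Psi_\lambda$. A rational function which lies in the completion of $\mathcal R$ lies in $\mathcal R$, so the claim follows.

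For $|\bn|>0$ the summand of $\sW_\lambda$ is divisible by $\hbar$ \cite[Lemma 22]{MPT}. On the plane $\hbar+s_3=0$ it equals $(-q)^{|\bn|}$ \cite[proof of Thm.~7.3]{Mon1}. There $\sW_\lambda=\prod_\Box(1-(-q)^{h(\Box)})^{-1}$, by the hook formula for reversed plane partitions \cite{HG}. Consequently
\[
\Psi_\lambda-\hbar\sum_{\Box\in\lambda}\log\bigl(1-(-q)^{h(\Box)}\bigr)
\]
vanishes on both planes, and so is divisible by $\hbar(\hbar+s_3)$ in $\mathcal R[[q]]$. Under the substitution in Theorem \ref{A}, with $s_1+s_2=0$, this factor becomes $(x_1+x_2)(x_1+x_2-K)=0$. Since $\pi_*(x_1+x_2)=k_1+k_2$, the formula follows. \qed

\section{Rationality and the correspondence}

\subsection{Relative conditions}
Set $z=-q$, and normalize the two theories by
\[
\widehat\sP=z^{-d(k_1+k_2)/2}\,\sP,\qquad
\widehat\sG=(-iu)^{d(k_1+k_2)}(-i)^{\sum_j(\ell(\mu_j)-d)}\,\sG .
\]
Up to the common sign $(-1)^{d(1-g)}$, these are the two sides of Theorem \ref{C}. They satisfy (G) with the same factors $\eta_\nu$, namely those of $\sP$.

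We use the following known case. \emph{On the pants, the cap and the tubes, $\widehat\sP$ is rational in $z^{1/2}$ and equals $\widehat\sG$ after the substitution $z^{1/2}=e^{iu/2}$.} For the pants this is the correspondence for a fixed local curve \cite{BP,OP}. For the cap and the tubes it is the correspondence for the one-leg capped vertex and the capped edges, equivariant for the three-dimensional torus \cite{MOOP}. These results were first proved for ideal sheaves. For their stable pair form see \cite[Sec.~5]{MPT} and \cite{PP2}.

\begin{theorem}\label{corr}
For every family, $\sP(F)_\bmu\in A^*(B)\otimes\BQ(s_1,s_2,q)$, and $\widehat\sP(F)_\bmu=\widehat\sG(F)_\bmu$ after the substitution $z^{1/2}=e^{iu/2}$.
\end{theorem}

\begin{proof}
Embed $R_0=\Bbbk(z^{1/2})$ in $R_1=\Bbbk(\!(z^{1/2})\!)$, and in $R_2=\Bbbk(\!(u)\!)$ by $z^{1/2}\mapsto e^{iu/2}$. By Theorems \ref{Pgraph} and \ref{Ggraph}, $\widehat\sP$ and $\widehat\sG$ are homogeneous graph sums over $R_1$ and $R_2$ with the same weights. On the pants, the tubes and the cap, their coefficients lie in $R_0$ and agree. By (G), the same holds on the chain.

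Proposition \ref{unique} shows that the two theories become equal over the residue field of every prime ideal of $R_1\otimes_{R_0}R_2$. This ring is reduced, as the characteristic is zero. Fix $F$, $\bmu$ and a $\BQ$-basis of $A^*(B)$, and let $f_1\in R_1$ and $f_2\in R_2$ be corresponding coordinates of the two classes. We have shown that $f_1\otimes1=1\otimes f_2$. This forces $f_1=f_2\in R_0$. Finally, $R_0\cap\BQ(s_1,s_2)(\!(q)\!)=\BQ(s_1,s_2,q)$.
\end{proof}

Together with Theorem \ref{Pgraph}, this proves Theorem \ref{B}.

\subsection{Descendents}\label{desc}
Let $\gamma\in A^*(\cC)$. By Grothendieck--Riemann--Roch, the usual stable pair descendent $\tau_j(\gamma)$ is the push-forward along $\tilde\pi$ of $\gamma$ times the degree $j$ part of $\ch(\cV)/\mathrm{td}(N_1\oplus N_2)$.

On the Gromov--Witten side, a partition $\beta$ defines an insertion $\tau_\beta(\gamma)$ which uses $\ell(\beta)$ further marked points $y_j$ of the domain. These map to smooth unmarked points of $\tilde C$. Writing $\psi_{y_j}$ for their cotangent classes,
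\[
\tau_\beta(\gamma)=\mathrm{ev}_{y_1}^*\gamma\cdot\prod_{j}\psi_{y_j}^{\beta_j-1}\cdot\prod_{j\ge2}\bigl(\mathrm{ev}_{y_1}^*e_N\cdot[f(y_j)=f(y_1)]\bigr).
\]
The last product is the class of the small relative diagonal. The transformation of \cite{PP2,PP3} is
\[
\overline{\prod_{j=1}^m\tau_{\alpha_j-1}(\gamma_j)}=\sum_{P}\prod_{S\in P}\sum_\beta\tau_\beta\bigl(\widetilde{\mathsf K}_{\alpha_S,\beta}\cdot\gamma_S\bigr).
\]
Here $P$ runs over the set partitions of $\{1,\dots,m\}$, $\alpha_S=(\alpha_j)_{j\in S}$ and $\gamma_S=\prod_{j\in S}\gamma_j$. The $\widetilde{\mathsf K}_{\alpha,\beta}$ are universal Laurent series in $u$. Their coefficients are polynomials in the Chern classes of $N_1\oplus N_2\oplus\omega_\pi(\sum p_i)^{-1}$.

We need two results on the cap, both equivariant for the three-dimensional torus. Its stable pair descendent series are rational \cite[Thm.~3]{PP1}. The correspondence holds for it when every $\gamma_j$ is the class $[0]$ of the unmarked section \cite{PP2}; this is the property from which $\widetilde{\mathsf K}$ is constructed.

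\begin{proof}[Proof of Theorem \ref{C}]
We use induction on $m$, for all families at once. The case $m=0$ is Theorem \ref{corr}. Let $Z_F(\gamma_1,\dots,\gamma_m)$ denote either $\widehat\sP$ with the insertion $\tau$ or $\widehat\sG$ with the insertion $\overline\tau$. We suppress the $\alpha_j$ and $\bmu$. We claim that
\begin{equation}\label{rigid}
Z_F(\gamma_1,\dots,\gamma_m)=\pi_*\bigl(\gamma_1\cdot Z_{F^\circ}([p],c^*\gamma_2,\dots,c^*\gamma_m)\bigr).
\end{equation}
For pairs this follows from (U), since $\cV$ is pulled back under the contraction of the bubble. For maps, (U) holds also with the marked points $y_j$, by the same proof. Let $y$ be the point at which $\gamma_1$ is inserted. The class $\mathrm{ev}_y^*[p]$ cuts out the section $f(y)$ of the universal expansion. No bubble is inserted along this section, so the domain curves and their cotangent classes are unchanged. The logarithmic dualizing sheaf of $F^\circ$ is pulled back from $F$, so the same is true of $\widetilde{\mathsf K}$. This proves \eqref{rigid}.

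Now deform to the normal cone of $p$, as in Lemma \ref{ode}, and apply (G). The descendents are distributed between $F^+$ and the cap, and the first one goes to the cap. On the cap, $c^*\gamma_j$ restricts to the class $\gamma_j$ of the base $\cC$. For maps, the diagonal classes force all points of a factor $\tau_\beta$ to lie on the same side, so the distribution commutes with the bar. In both theories we get
\begin{equation}\label{rec}
Z_F(\gamma_1,\dots,\gamma_m)=\sum_{1\in S\subset\{1,\dots,m\}}\ \sum_\nu\pi_*\Bigl(\gamma_S\,\eta_\nu\,Z^S_{\rm cap}([0],1,\dots,1)_\nu\,Z_{F^+}(c^*\gamma_j:j\notin S)_\nu\Bigr),
\end{equation}
where $Z^S_{\rm cap}$ carries the descendents indexed by $S$. Rationality follows by induction.

Let $\delta_F$ be the difference between the two theories. By induction, the terms of \eqref{rec} with $|S|<m$ agree. Hence
\[
\delta_F(\gamma_1,\dots,\gamma_m)=\sum_\nu\pi_*\bigl(\gamma_1\cdots\gamma_m\,\eta_\nu\,\delta_{\rm cap}([0],1,\dots,1)_\nu\,\widehat\sP(F^+)_\nu\bigr).
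\]
In particular, $\delta_F$ is an $A^*(B)$-linear function of the product $\gamma_1\cdots\gamma_m$. Apply this to the cap itself, where $[0]^m=(-\psi)^{m-1}[0]$. We find
\[
(-\psi)^{m-1}\,\delta_{\rm cap}([0],1,\dots,1)=\delta_{\rm cap}([0],\dots,[0])=0 .
\]
Since $\psi$ is not a zero divisor in the power series ring, $\delta_{\rm cap}([0],1,\dots,1)=0$. Therefore $\delta_F=0$ for every family $F$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACFW} D. Abramovich, C. Cadman, B. Fantechi and J. Wise, \emph{Expanded degenerations and pairs}, Comm. Algebra 41 (2013).
\bibitem{ACV} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).
\bibitem{AF} D. Abramovich and B. Fantechi, \emph{Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa 16 (2016).
\bibitem{AV} D. Abramovich and A. Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002).
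\bibitem{Beh} K. Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. 127 (1997).
\bibitem{BP} J. Bryan and R. Pandharipande, \emph{The local Gromov--Witten theory of curves}, J. Amer. Math. Soc. 21 (2008).
\bibitem{CE} \emph{Circle exchange for stable pairs on balanced local curves}, arXiv:2612.13019.
\bibitem{CG} T. Coates and A. Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007).
\bibitem{FP} B. Fantechi and R. Pandharipande, \emph{Stable maps and branch divisors}, Compositio Math. 130 (2002).
\bibitem{Giv} A. Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001).
\bibitem{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).
\bibitem{HG} A. Hillman and R. Grassl, \emph{Reverse plane partitions and tableau hook numbers}, J. Combin. Theory Ser. A 21 (1976).
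\bibitem{IPT} A. Iribar L\'opez, R. Pandharipande and H.-H. Tseng, \emph{Gromov--Witten theory of $\Hilb^n(\mathbb C^2)$ and Noether--Lefschetz theory of $\mathcal A_g$}, arXiv:2506.12438.
\bibitem{Knu} F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. 52 (1983).
\bibitem{Li} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).
\bibitem{LW} J. Li and B. Wu, \emph{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. 23 (2015).
\bibitem{Man} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).
\bibitem{MOOP} D. Maulik, A. Oblomkov, A. Okounkov and R. Pandharipande, \emph{Gromov--Witten/Donaldson--Thomas correspondence for toric 3-folds}, Invent. Math. 186 (2011).
\bibitem{MP} D. Maulik and R. Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology 45 (2006).
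\bibitem{MPT} D. Maulik, R. Pandharipande and R. Thomas, \emph{Curves on K3 surfaces and modular forms}, J. Topol. 3 (2010).
\bibitem{Mon1} S. Monavari, \emph{Double nested Hilbert schemes and the local st
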